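\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{main-theorem}{Main Theorem (informal)}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\hx}{\hat{\mathbf{x}}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}

\title{Prophet Inequalities Made Easier:\\ Balanced Prices without Ghost Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extension theorem of D\"utting, Feldman, Kesselheim, and Lucier turns
$(\alpha,\beta)$-balanced prices for known valuations into a
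$(1+\alpha\beta)$-approximate prophet inequality. We prove it in a few lines,
with the same prices and the same constant, for general outcome spaces and
dynamic prices. The proof gives each feasible allocation a deterministic score.
Balancedness bounds every score from below, and the expected score of the
mechanism's allocation is the expected welfare. No ghost sample, hybrid
valuation profile, or deviation strategy has to be constructed. The argument
also covers weakly balanced prices, and it shows that the welfare guarantee
holds with high probability when the benchmark is large.
\end{abstract}

\section{Introduction}

A ferry operator is selling deck space for tomorrow's crossing. Requests come
in one at a time: a motorcycle, a coach, a haulier who wants room for three
trucks or for none. The operator has statistics on each customer, but does not
know what later customers will want, and cannot cancel a booking. Can a price
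list fill the deck nearly as well as a planner who has seen all the requests?

Guarantees of this kind are called prophet inequalities. For one item, a single
price secures half of the expected optimum \cite{KS77,SC84}. The same factor is
attainable for matroids \cite{KW12} and for XOS combinatorial auctions
\cite{FGL15}. D\"utting, Feldman, Kesselheim, and Lucier \cite{DFKL} derived
these results, and many others, from one extension theorem: it is enough to
find \emph{balanced} prices for each known valuation profile, average them, and
scale. This paper gives a simpler proof of that theorem.

\subsection{Example: A Single Item}

Let $n$ agents have independent values $v_i$ for one item, and post the price
$T=\frac12\E[\max_i v_i]$. There are $n+1$ feasible allocations. Without asking
how it might arise, give each of them a \emph{score}: the price $T$ if the item
is sold, plus the number $\E[(v_i-T)^+]$ for every agent $i$ who, under this
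allocation, finds the item still available.

Every score is at least $T$. This is clear if the item is sold, and otherwise
the score is $\sum_i\E[(v_i-T)^+]\ge\E[\max_i v_i]-T=T$. Moreover, whether
agent $i$ finds the item available is independent of $v_i$. So the expected
score of the mechanism's allocation is its expected revenue plus the agents'
expected utility, which is the expected welfare.

This is the textbook argument, rearranged so that all inequalities are proved
before the mechanism is run. In this arrangement it proves the general theorem.

\subsection{A Short Proof of the Extension Theorem}

Prices for a known valuation profile are $(\alpha,\beta)$-balanced if every
feasible allocation costs at least $1/\alpha$ times the welfare it destroys,
while anything that remains possible afterwards costs at most $\beta$ times the
welfare that remains. Definition~\ref{def:balanced} makes this precise.

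\begin{main-theorem}[\cite{DFKL}]
If valuations are independent and every profile has $(\alpha,\beta)$-balanced
prices, then the expectation of these prices, scaled by
$\alpha/(1+\alpha\beta)$, obtains at least a $1/(1+\alpha\beta)$ fraction of the
expected optimal welfare.
\end{main-theorem}

The difficulty lies in bounding the agents' utilities. One would like agent $i$
to consider her share of the best allocation that remains at the end. But what
remains depends on her own valuation and on those of later agents. The proof in
\cite{DFKL} handles this with a ghost profile $\bv'$, alongside the true profile
$\bv$ and the profile that defines the prices. For each $i$ it runs the
mechanism on one hybrid profile, optimizes a second hybrid profile over what is
left, and offers agent $i$ the deviation
\[
\OPT_i\big((v_i,\bv'_{-i}),\,\F_{\bx(v'_i,\bv_{-i})}\big).
\]
It then exchanges $v_i$ with $v'_i$, so that the $n$ deviations fit together
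into one allocation.

We dispense with this construction by changing the order of two steps. We first
bound utilities along a \emph{fixed} feasible allocation, which depends on
nobody's valuation. Only then do we substitute the mechanism's allocation. The
substitution is legitimate because an agent's utility depends only on her
valuation and her menu, and these two are independent. Every expectation in the
proof is over a single valuation profile.

\begin{remark}[Scope]
We prove Theorem~3.1 of \cite{DFKL} as stated there. Prices may be dynamic,
discriminatory, and non-monotone, and the benchmark may be any allocation rule.
The proof uses no earlier result.
\end{remark}

\begin{remark}[Weakly Balanced Prices]
The second extension theorem of \cite{DFKL}, their Theorem~3.2, follows by
changing one calculation. See Appendix~\ref{app:weak}.
\end{remark}

\subsection{Further Related Work}

The ingredients of our proof are known. Splitting welfare into revenue and
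surplus goes back to the single-item case \cite{SC84}. Playing the two off
against the expected remaining optimum is the idea of Kleinberg and Weinberg
\cite{KW12}, and our choice of constants is that of \cite{DFKL}.

Two lines of work are closest to ours. For binary selection, Kleinberg and
Weinberg \cite{KW12} and Lee and Singla \cite{LS18} replace $v_i$ in the surplus
$(v_i-T_i)^+$ by a fresh sample, using that the threshold $T_i$ is determined by
earlier agents. Our independence step is the general form of this observation,
with the sample integrated out. For static item prices in combinatorial
auctions, D\"utting, Kesselheim, and Lucier \cite{DKL20}, Correa et al.\
\cite{CCFPW}, and Braun and Kesselheim \cite{BK23} bound welfare by a worst case
over the set of items sold. Correa et al.\ keep the buyers' expected surpluses
in the bound, as we do. These bounds compare each buyer's menu with the final
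one, which works because static menus only shrink. Our score evaluates each
agent at her own prefix of the allocation, so it is an exact expression for
expected welfare under arbitrary dynamic prices.

Braun and Kesselheim \cite{BK23} also aim at simplicity. They treat XOS and
MPH-$k$ auctions by LP duality, starting from a lemma that they prove by the
exchange argument above. Recently, Kroll and Reiffenh\"auser \cite{KR26}
extended balanced prices to budgets and other agent objectives, with an analysis
based on deviations. We know of no earlier proof of the general theorem that
does without the exchange.

\section{General Model and Notation}

We work in the model of \cite{DFKL}.

\paragraph{Problem Formulation}
Agent $i\in\{1,\dots,n\}$ has a set $X_i$ of outcomes, including a null outcome
$\emptyset$. The feasible allocations form a set
$\F\subseteq X=X_1\times\dots\times X_n$ that is closed under replacing outcomes
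by $\emptyset$. The prefix $\bx_{[i-1]}$ is obtained from $\bx$ by making this
replacement for agents $i,\dots,n$. The valuations $v_i\colon X_i\to[0,1]$ are
drawn independently from distributions $\D_i$. We write $V$ for the set of
valuation profiles and $\bv(\bx)=\sum_i v_i(x_i)$ for welfare. The benchmark is
an allocation rule $\ALG\colon V\to\F$, for example the optimal one. As usual,
all functions that we integrate are taken to be measurable.

\paragraph{Pricing Rules and Mechanisms}
A pricing rule $p$ gives the price $p_i(z\mid\mathbf h)\in[0,\infty]$ of outcome
$z\in X_i$ after the partial allocation $\mathbf h$. Infeasible additions have
infinite price, and the null outcome is free.\footnote{The last convention is
tacit in \cite{DFKL}, where utilities are taken to be non-negative, and explicit
in \cite{KR26}. Theorem~\ref{thm:main} needs it only when some set $\F_\bx$
below is empty.} In the posted-price mechanism the agents arrive in the order
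$1,\dots,n$, and each picks an outcome that maximizes value minus price. Ties
may be broken in any way that does not look at later agents' valuations. The
resulting allocation is feasible. We abbreviate
\[
p(\by\mid\bx)=\sum_{i=1}^n p_i(y_i\mid\bx_{[i-1]}),
\]
the total price of $\by$ on the menus that the agents see along $\bx$. In
particular, $p(\bx\mid\bx)$ is the revenue from $\bx$.

\section{The Extension Theorem}

Fix a family $(\F_\bx)_{\bx\in X}$ of subsets of $X$, the same for all valuation
profiles. The set $\F_\bx$ describes what remains possible after $\bx$. In
\cite{DFKL} the family must be \emph{exchange compatible}, meaning that
$(y_i,\bx_{-i})\in\F$ for all $\by\in\F_\bx$ and all $i$; we will not need this.
The remaining welfare is
\[
r(\bv,\bx)=\sup_{\by\in\F_\bx}\bv(\by),
\]
with $r(\bv,\bx)=0$ if $\F_\bx$ is empty.

\begin{definition}[\cite{DFKL}]\label{def:balanced}
Let $\alpha>0$ and $\beta\ge0$. Pricing rules $(p^\bv)_{\bv\in V}$ are
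\emph{$(\alpha,\beta)$-balanced} with respect to $\ALG$ if, for all $\bv\in V$
and $\bx\in\F$,
\begin{enumerate}
\item[(a)] $p^\bv(\bx\mid\bx)\ge\frac1\alpha\big(\bv(\ALG(\bv))-r(\bv,\bx)\big)$, and
\item[(b)] $p^\bv(\by\mid\bx)\le\beta\,r(\bv,\bx)$ for all $\by\in\F_\bx$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem~3.1]{DFKL}}]\label{thm:main}
Let $(p^\bv)_{\bv\in V}$ be $(\alpha,\beta)$-balanced with respect to $\ALG$.
Put $A=\E_\bv[\bv(\ALG(\bv))]$ and $\delta=\alpha/(1+\alpha\beta)$. The
posted-price mechanism with pricing rule $\pi=\delta\,\E_\bv[p^\bv]$ has
expected welfare at least $A/(1+\alpha\beta)$.
\end{theorem}

\begin{proof}
Write agent $i$'s best utility after the prefix $\bx_{[i-1]}$, and its mean, as
\[
u_i(v_i,\bx)=\sup_{z\in X_i}\big\{v_i(z)-\pi_i(z\mid\bx_{[i-1]})\big\},
\qquad U_i(\bx)=\E_{v_i}[u_i(v_i,\bx)].
\]

\noindent\textbf{A fixed allocation:}
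Fix $\bx\in\F$ and let $R=\E_\bv[r(\bv,\bx)]$. Averaging (b) shows that every
$\by\in\F_\bx$ has $\pi(\by\mid\bx)\le\delta\beta R$. Each agent could choose
her part of $\by$, so $\sum_i u_i(v_i,\bx)\ge\bv(\by)-\delta\beta R$ for every
$\bv$. Taking the supremum over $\by$ gives
\begin{equation}\label{eq:util}
\sum_i u_i(v_i,\bx)\ \ge\ r(\bv,\bx)-\delta\beta R.
\end{equation}
(If $\F_\bx$ is empty, this just says that utilities are non-negative.) Average
\eqref{eq:util} and (a) over $\bv$. Since
$1-\delta\beta=\delta/\alpha=1/(1+\alpha\beta)$, we get
\begin{equation}\label{eq:score}
\sum_i U_i(\bx)+\pi(\bx\mid\bx)\ \ge\ (1-\delta\beta)R+\frac\delta\alpha(A-R)
\ =\ \frac{A}{1+\alpha\beta}.
\end{equation}

\noindent\textbf{The mechanism's allocation:}
Let $\hx$ be the random allocation chosen by the agents. Its welfare is
$\sum_i u_i(v_i,\hx)+\pi(\hx\mid\hx)$. The term $u_i(v_i,\hx)$ depends on $\hx$
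only through $\hx_{[i-1]}$, which is independent of $v_i$. Hence
$\E[u_i(v_i,\hx)]=\E[U_i(\hx)]$. The expected welfare is therefore the
expectation of the left side of \eqref{eq:score} at $\bx=\hx$, and
\eqref{eq:score} holds for every feasible $\bx$.
\end{proof}

The left side of \eqref{eq:score} is the score from the introduction. The same
two steps handle a relaxed form of condition (b).

\begin{definition}[\cite{DFKL}]
Let $\alpha>0$ and $\beta_1,\beta_2\ge0$. Pricing rules are \emph{weakly
$(\alpha,\beta_1,\beta_2)$-balanced} if they satisfy
Definition~\ref{def:balanced} with the right side of (b) replaced by
$\beta_1\,r(\bv,\bx)+\beta_2\,\bv(\ALG(\bv))$.
\end{definition}

\begin{theorem}[{\cite[Theorem~3.2]{DFKL}}]\label{thm:weak}
Let $(p^\bv)_{\bv\in V}$ be weakly $(\alpha,\beta_1,\beta_2)$-balanced with
$\beta_1+\beta_2\ge1/\alpha$, and put
$\delta=1/(\beta_1+\max\{2\beta_2,1/\alpha\})$. The posted-price mechanism with
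pricing rule $\pi=\delta\,\E_\bv[p^\bv]$ has expected welfare at least
$A/\big(\alpha(2\beta_1+4\beta_2)\big)$.
\end{theorem}

The proof is in Appendix~\ref{app:weak}.

\section{Further Consequences}

Inequality \eqref{eq:score} says more than Theorem~\ref{thm:main}, because it
holds for each feasible allocation and was proved without independence. We
record three consequences.

\paragraph{Correlated Benchmarks}
Compute $\pi$, $A$, and $R$ from any joint distribution on $V$ with marginals
$\D_1,\dots,\D_n$. The proof of \eqref{eq:score} is unchanged, since $U_i$
depends only on $\D_i$. So independent agents, facing these prices, obtain a
$1/(1+\alpha\beta)$ fraction of the correlated benchmark. Lee and Singla
\cite{LS18} used such a benchmark for their ex-ante matroid prophet inequality.

\paragraph{Arrival Order}
Suppose that the same pricing rules are balanced under every indexing of the
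agents, and that an adversary picks each next agent after seeing the valuations
and purchases of the earlier ones. Then \eqref{eq:score} holds for whichever
order is realized. The menu offered to agent $i$ is still determined without
reading $v_i$, so the second step of the proof also goes through. This gives the
robustness to adaptive orders noted in \cite{DFKL}.

\paragraph{High-Probability Guarantees}
The standard exponential-moment argument turns \eqref{eq:score} into a tail
bound. Recall that values lie in $[0,1]$.

\begin{theorem}
In the setting of Theorem~\ref{thm:main}, let $W$ be the welfare of the
mechanism and $\mu=A/(1+\alpha\beta)$. For $0<\epsilon<1$,
\[
\Pr[W\le(1-\epsilon)\mu]\le e^{-\epsilon^2\mu/2}.
\]
\end{theorem}

\begin{proof}
Write $u_i=u_i(v_i,\hx)\in[0,1]$ and $U_i=U_i(\hx)$, so that $U_i$ is the mean
of $u_i$ given everything that happened before agent $i$ arrived. Let
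$c=1-e^{-\epsilon}$, which lies between $\epsilon-\epsilon^2/2$ and $\epsilon$.
By convexity $e^{-\epsilon u_i}\le1-cu_i$, so $e^{cU_i-\epsilon u_i}$ has
conditional mean at most $e^{cU_i}(1-cU_i)\le1$. Hence
$\E[\exp\sum_i(cU_i-\epsilon u_i)]\le1$. By \eqref{eq:score},
\[
c\mu-\epsilon W\ \le\ \sum_i(cU_i-\epsilon u_i)+(c-\epsilon)\,\pi(\hx\mid\hx)
\ \le\ \sum_i(cU_i-\epsilon u_i).
\]
Thus $\E[e^{-\epsilon W}]\le e^{-c\mu}$, and Markov's inequality bounds the
probability by $e^{\epsilon(1-\epsilon)\mu-c\mu}\le e^{-\epsilon^2\mu/2}$.
\end{proof}

\section{Conclusions and Open Problems}

The extension theorem comes down to one inequality about a fixed allocation and
one use of independence. The second step is valid for any posted prices, so
balancedness serves only to bound the lowest score. It would be interesting to
know in which settings prices chosen to maximize the lowest score can be
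computed efficiently, and how far their guarantee can be from that of the best
posted prices.

\appendix

\section{Proof of Theorem \ref{thm:weak}}\label{app:weak}

Let $s=\max\{2\beta_2,1/\alpha\}$, so that $\delta=1/(\beta_1+s)$. Keep the
notation from the proof of Theorem~\ref{thm:main} and fix $\bx\in\F$. Every
$\by\in\F_\bx$ now has $\pi(\by\mid\bx)\le\delta(\beta_1R+\beta_2A)$. The
argument for \eqref{eq:util}, averaged over $\bv$, gives
\[
\sum_iU_i(\bx)\ \ge\ R-\delta(\beta_1R+\beta_2A)\ =\ \delta(sR-\beta_2A).
\]
As in \cite{DFKL}, we keep only a fraction of the utility. Since
$U_i(\bx)\ge0$ and $\alpha s\ge1$,
\[
\sum_iU_i(\bx)+\pi(\bx\mid\bx)\ \ge\
\frac{\delta}{\alpha s}(sR-\beta_2A)+\frac\delta\alpha(A-R)
\ =\ \frac{s-\beta_2}{\alpha s(s+\beta_1)}\,A.
\]
The second step of the proof of Theorem~\ref{thm:main} turns this into a lower
bound on expected welfare. Finally, $\beta_1+\beta_2\ge1/\alpha$ implies
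$2\beta_2\le s\le\beta_1+2\beta_2$, and so
\[
(s-\beta_2)(2\beta_1+4\beta_2)-s(s+\beta_1)
=(s-2\beta_2)(\beta_1+2\beta_2-s)\ \ge\ 0.
\]
The coefficient of $A$ is therefore at least
$1/\big(\alpha(2\beta_1+4\beta_2)\big)$. \qed

\end{document}
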